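\documentstyle[preprint,aps]{revtex}
\newcommand{\be}{\begin{equation}} \newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}\newcommand{\eea}{\end{eqnarray}}

\begin{document}
\draft
\title{Completely Solvable Calogero-Sutherland Type Models\\
in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We construct two rotationally invariant $N$-body Hamiltonians in $D$
dimensions with only two-body interactions, which depend on the angular
momenta of the pair. We find all their eigenfunctions and degeneracies,
for any number of bosons or fermions. Both have the bosonic ground state
of Ghosh's model, with the Jastrow factor
$\prod_{i<j}|r_i^2-r_j^2|^g$. In the first model $D\geq 3$ and
$g=(D-2)/2$. Its partition function is a finite product, and without the
trap it has $ND$ independent commuting integrals. In the second model
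$D\geq 2$ and $g>0$ is arbitrary, and free bosons and free fermions are
both recovered as $g\rightarrow 0$.
\end{abstract}
\narrowtext

\newpage

The Calogero-Sutherland model (CSM) on a line has only pair forces, and
its whole spectrum is known for any number of particles \cite{cs,op}.
Its analogues in $D\geq 2$ dimensions usually lose both properties. They
contain three-body forces, and only the ground state and some families
of excited states are known \cite{cm,mms,bdc}. Ghosh \cite{ghosh} removed
the three-body forces by using correlations which depend on the distances
of the particles from the origin. He obtained the bosonic ground state
and one tower of radial excitations. He left two problems open: to find
the complete spectrum, and to reach the ground state of free fermions as
a limit of the interacting system. Complete spectra have been found for
harmonic forces and for $N$-body potentials depending on a hyperradius
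\cite{khare}, while the multidimensional matrix models of
Ref.~\cite{poly} are not integrable in general. We know of no
rotationally invariant model in $D\geq 2$ with inverse-square pair forces
whose complete spectrum has been found for arbitrary $N$.

This letter gives two such models. We first show that the potential of
Ref.~\cite{ghosh} does not, by itself, produce an equidistant spectrum.
We then add a two-body term which vanishes on $s$-waves, so that the
known states survive, and which transfers angular momentum between the
particles. The resulting Hamiltonian is solved completely, and this is
our main result. It requires one particular coupling in each dimension.
The second model is more elementary. It allows any coupling and has the
correct fermionic limit.

We set $\hbar=m=\omega=1$ and write $r_i=|\vec r_i|$,
$\vec n_i=\vec r_i/r_i$, $x_i=r_i^2$ and $\nu=(D-2)/2$. The model of
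Ref.~\cite{ghosh} with $\beta=2$ is
\be
H_G=H_0+g(g-1)\sum_{i<j}\left[\frac{1}{(r_i-r_j)^2}
+\frac{1}{(r_i+r_j)^2}\right],\ \ \
H_0=\frac12\sum_i\left(-\nabla_i^2+r_i^2\right).
\label{hg}
\ee
It satisfies $H_G\psi_0=E_0\psi_0$, where
\be
\psi_0=J\,e^{-\sum_i x_i/2},\ \ \ J=\prod_{i<j}|x_i-x_j|^g,\ \ \
E_0=\frac{ND}{2}+gN(N-1).
\label{gs}
\ee
The three-body terms cancel because $x_i/[(x_i-x_j)(x_i-x_k)]$ has
vanishing cyclic sum.

The difficulty with (\ref{hg}) is that particles with different angular
momenta feel different centrifugal barriers. Take $N=2$ and $g\geq 1/2$,
with Friedrichs boundary conditions. Put $r_1=\rho\sin\phi$ and
$r_2=\rho\cos\phi$ with $0<\phi<\pi/4$, and give the two particles
angular momenta $0$ and $l$. The energies are $1+a_k+2n$ with
$n,k=0,1,\dots$, where $a_k^2$ are the eigenvalues of
\be
-\frac{d^2}{d\phi^2}+\frac{4\nu^2-1}{\sin^2 2\phi}
+\frac{4g(g-1)}{\cos^2 2\phi}+\frac{l(l+2\nu)}{\cos^2\phi}.
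\label{ang}
\ee
For $l=0$ this is a P\"oschl-Teller operator, and $a_k$ equals
$b_k=D-1+2g+4k$. For $l=1$ the last term lies between $D-1$ and
$2(D-1)$. The min-max principle then gives $0<a_k-b_k\leq(D-1)/b_k$. Thus
$H_G$ has distinct levels arbitrarily close to each other. To obtain a
spectrum like that of the CSM, we let the interaction act on the
directions $\vec n_i$ as well.

Let $D\geq 3$ and $g=\nu$. Let $l_i$ be the operator equal to $l$ on the
spherical harmonics of degree $l$ in $\vec n_i$, and put
$\lambda_i=l_i+\nu$. Multiplication by $\vec n_i$ is a sum
$\vec n_i^{\,+}+\vec n_i^{\,-}$ of two parts which change $l_i$ by
$\pm1$. Define
\be
\vec P_i=2\lambda_i^{1/2}\,\vec n_i^{\,+}\,\lambda_i^{1/2},\ \ \
\vec K_i=\vec P_i^{\,\dagger},\ \ \
L_i\cdot L_j=\sum_{a<b}L_i^{ab}L_j^{ab},
\label{pk}
\ee
where $L_i^{ab}$ are the Hermitian components of the angular momentum.
The first Hamiltonian is
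\bea
& & H=H_0+\sum_{i<j}\left[\frac{C^-_{ij}}{(r_i-r_j)^2}
+\frac{C^+_{ij}}{(r_i+r_j)^2}\right],\nonumber\\
& & C^{\pm}_{ij}=\lambda_i\lambda_j-\nu+L_i\cdot L_j
\pm\frac12\left(\vec P_i\cdot\vec K_j+\vec K_i\cdot\vec P_j\right).
\label{h}
\eea
The Hermitian operators $C^\pm_{ij}$ act only on $\vec n_i$ and
$\vec n_j$. They equal $\nu(\nu-1)$ when $l_i=l_j=0$, so $H$ agrees with
$H_G$ on $s$-waves. The Hamiltonian commutes with the permutations of the
particles, with $O(D)$ and with $l_{\rm tot}=\sum_i l_i$. By a test
function we mean a smooth function containing finitely many harmonics,
whose support is compact and avoids $r_i=0$ and $r_i=r_j$. We will see
that $H$ is bounded below on test functions, and we take its Friedrichs
extension.

The following statements hold for all $N\geq2$ and $D\geq3$.\\
(a) The spectrum of $H$ is discrete, with levels $E_0+m$,
$m=0,1,2,\dots$. The wave functions (\ref{ef}) below form a complete set
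for bosons. Multiplied by $\prod_{i<j}{\rm sgn}(r_i-r_j)$, they form a
complete set for fermions.\\
(b) For either statistics, and for $0<y<1$, $|t|\leq1$ and $O\in O(D)$,
\be
{\rm Tr}\left(y^H\,t^{\,l_{\rm tot}}\,O\right)=y^{E_0}\prod_{k=1}^N
\frac{1-t^2y^{2N+2k-2}}{(1-y^{2k})\,\det(1-t\,y^{2k-1}O)} .
\label{z}
\ee
This gives the degeneracy and the rotational content of every level.\\
(c) The Hamiltonian without the trap, $H-\frac12\sum_i r_i^2$, belongs to
a commutative ring of operators which contains $ND$ algebraically
independent elements.

As an operator in the radii, (\ref{h}) is a spin CSM of type $B_N$ in
which the directions play the part of spins. Models of this type with
finite spin spaces are known from exchange operators \cite{yam} and from
Hamiltonian reduction \cite{red}. The operators $\vec P$, $\vec K$,
$L^{ab}$ and $\lambda$ generate the singleton representation of
$so(D,2)$, and $C^-_{ij}$ is essentially the Casimir operator of two
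singletons \cite{ff}. Its form was suggested to us by the reduced matrix
models and by the eigenvector moment flow of Ref.~\cite{by}. The
derivation below does not depend on these works.

We begin by writing $H$ in polynomial variables. Introduce complex
vectors $\vec p_i$ with $D$ components. Let ${\cal A}$ be the ring of
polynomials in the $x_i$ and $\vec p_i$, modulo the relations
$\vec p_i\cdot\vec p_i=0$. A polynomial in $\vec p$ is congruent modulo
$\vec p\cdot\vec p$ to exactly one harmonic polynomial. For harmonic
$h_i$, homogeneous of degree $l_i$, we put
\be
U\Big[f(x)\prod_i h_i(\vec p_i)\Big]=
f(r_1^2,\dots,r_N^2)\prod_i c_{l_i}h_i(\vec r_i),\ \ \
c_l=2^l\sqrt{(\nu)_l(\nu+1)_l},
\label{u}
\ee
where $(\nu)_l=\nu(\nu+1)\cdots(\nu+l-1)$. Then $U$ is a linear bijection
from ${\cal A}$ to the polynomials in the $\vec r_i$. Write
$\partial_i=\partial/\partial x_i$ and
$\vec d_i=\partial/\partial\vec p_i$. For a harmonic $h$ of degree $l$,
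the polynomial $\vec r\,h-r^2\vec\nabla h/(2l+2\nu)$ is harmonic. Hence
$\vec n^{\,-}h=\vec\nabla h/(2l+2\nu)$ on the unit sphere, while
$\vec n^{\,+}h$ is the harmonic representative of $\vec p\,h$. Since
$c_{l+1}/c_l=2\sqrt{(l+\nu)(l+\nu+1)}$, conjugation by $U$ gives
\bea
& & l_i\rightarrow\vec p_i\cdot\vec d_i,\ \ \
\nabla_i^2\rightarrow4\left[x_i\partial_i^2+(l_i+\nu+1)\partial_i\right],\ \ \
\vec r_i\cdot\vec\nabla_i\rightarrow{\cal N}_i=2x_i\partial_i+l_i,\nonumber\\
& & r_i\vec P_i\rightarrow\vec p_i,\ \ \
r_i^{-1}\vec K_i\rightarrow\vec\kappa_i=2(l_i+\nu)\vec d_i
-\vec p_i\,(\vec d_i\cdot\vec d_i),
\label{dict}
\eea
and $L_i^{ab}\rightarrow-i(p_i^ad_i^b-p_i^bd_i^a)$. The operator
$\vec\kappa$ is that of Bargmann and Todorov \cite{bt}. It is well
defined on ${\cal A}$, because
$\vec\kappa\,(\vec p\cdot\vec p\,f)\equiv(4\nu+4-2D)\,\vec p f=0$ modulo
$\vec p\cdot\vec p$.

Define the symmetric bilinear form
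\be
M_{ij}(\vec u,\vec v)=\frac12\left[(\vec p_i\cdot\vec u)(\vec p_j\cdot\vec v)
+(\vec p_j\cdot\vec u)(\vec p_i\cdot\vec v)
-(\vec p_i\cdot\vec p_j)(\vec u\cdot\vec v)\right].
\label{m}
\ee
When its arguments are derivatives, these stand to the right of all
coefficients. Expanding the products for $i\neq j$, we find
\be
l_il_j+L_i\cdot L_j=2M_{ij}(\vec d_i,\vec d_j),\ \ \
\vec p_i\cdot\vec\kappa_j=2M_{ij}(\vec d_j,\vec d_j)
+2\nu\,\vec p_i\cdot\vec d_j .
\label{ids}
\ee
The sum of $(r_i-r_j)^{-2}$ and $(r_i+r_j)^{-2}$ is
$2(x_i+x_j)/(x_i-x_j)^2$, and their difference is
$4r_ir_j/(x_i-x_j)^2$. Therefore $H-H_G$ acts as
$\sum_{i<j}2B_{ij}/(x_i-x_j)^2$, with
\be
B_{ij}=(x_i+x_j)\left[l_il_j+\nu(l_i+l_j)+L_i\cdot L_j\right]
-x_j\,\vec p_i\cdot\vec\kappa_j-x_i\,\vec p_j\cdot\vec\kappa_i .
\label{b}
\ee
With ${\cal N}=\sum_i{\cal N}_i$, Eq.~(\ref{gs}) gives
\be
\psi_0^{-1}(H_G-E_0)\psi_0=-\frac12\sum_i\nabla_i^2+{\cal N}
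-2\nu\sum_{i<j}\frac{{\cal N}_i-{\cal N}_j}{x_i-x_j}.
\ee
Adding the two contributions and using (\ref{ids}), we obtain
\be
H\,\psi_0UF=\psi_0U\left(E_0+{\cal N}-2{\cal L}\right)F,
\label{gauge}
\ee
where
\bea
{\cal L}&=&\sum_i\left[x_i\partial_i^2+(l_i+\nu+1)\partial_i\right]
+2\nu\sum_{i<j}\frac{x_i\partial_i-x_j\partial_j}{x_i-x_j}\nonumber\\
&&+\,2\sum_{i<j}\frac{M_{ij}(\vec d_i-\vec d_j,\,x_i\vec d_i-x_j\vec d_j)
-\nu\,(x_j\vec p_i-x_i\vec p_j)\cdot(\vec d_i-\vec d_j)}{(x_i-x_j)^2}.
\label{l}
\eea
The operator ${\cal N}$ measures the degree, if $x_i$ has degree two and
$\vec p_i$ has degree one. The operator ${\cal L}$ lowers this degree by
two.

On a general symmetric polynomial, ${\cal L}$ produces poles. We now
identify a ring on which the poles cancel. Let $R\subset{\cal A}$ be the
ring generated by the constants and by
\be
q[f]=\sum_if(x_i),\ \ \
\pi_u[f]=\sum_if(x_i)\,\vec u\cdot\vec p_i,
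\label{gen}
\ee
where $f$ is any polynomial and $\vec u$ is any constant vector. We claim
that ${\cal L}R\subset R$. Since ${\cal L}$ is a second order
differential operator with ${\cal L}1=0$, it is enough to show that
${\cal L}F$ and
\be
\Gamma(F,G)=\frac12\left[{\cal L}(FG)-F{\cal L}G-G{\cal L}F\right]
\ee
belong to $R$ when $F$ and $G$ are generators. The function
${\cal L}q[f]$ is a symmetric polynomial in the $x_i$, so it lies in $R$.
Write $f^{[1]}(x,x')=[f(x)-f(x')]/(x-x')$. Then
\bea
& &{\cal L}\pi_u[f]=\sum_i\vec u\cdot\vec p_i\Big[x_if''(x_i)+(\nu+2)f'(x_i)
+2\nu\sum_{j\neq i}T(x_i,x_j)\Big],\nonumber\\
& &T(x,x')=\frac{xf'(x)-x'f^{[1]}(x,x')}{x-x'} .
\eea
The numerator of $T$ vanishes at $x'=x$, so $T$ is a polynomial. The sum
over $j\neq i$ equals $\sum_jT(x_i,x_j)-T(x_i,x_i)$, which is a
polynomial in $x_i$ with symmetric coefficients. Hence
${\cal L}\pi_u[f]\in R$. For two polynomials $f$ and $h$ we have
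\be
\Gamma(q[f],q[h])=q[xf'h'],\ \ \
\Gamma(q[f],\pi_u[h])=\pi_u[xf'h'+f'h/2].
\ee
The remaining case is the one which needs the angular interaction:
\bea
\Gamma(\pi_u[f],\pi_v[h])&=&\sum_i(\vec u\cdot\vec p_i)(\vec v\cdot\vec p_i)
\left[xf'h'+\frac{f'h+fh'}{2}\right]_{x=x_i}\nonumber\\
&&+\sum_{i<j}\Phi(x_i,x_j)\,M_{ij}(\vec u,\vec v),
\label{key0}
\eea
where $\Phi=f^{[1]}(xh)^{[1]}+h^{[1]}(xf)^{[1]}$ is a symmetric
polynomial in two variables. The first sum comes from the kinetic energy,
and in general it is not in $R$. However,
$\Phi(x,x)=2xf'h'+f'h+fh'$, and
$M_{ii}(\vec u,\vec v)=(\vec u\cdot\vec p_i)(\vec v\cdot\vec p_i)$
because $\vec p_i$ is null. The first sum is thus exactly the diagonal
missing from the second, and
\be
\Gamma(\pi_u[f],\pi_v[h])=\frac12\sum_{i,j=1}^N
\Phi(x_i,x_j)\,M_{ij}(\vec u,\vec v).
\label{key}
\ee
On expanding $\Phi$ in monomials, this unrestricted double sum becomes a
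sum of products of two generators. The claim follows.

Let $R_m$ be the part of $R$ of degree $m$. From
$[{\cal N},{\cal L}]=-2{\cal L}$ we get
${\cal N}-2{\cal L}=e^{-{\cal L}}{\cal N}e^{\cal L}$, where the
exponential series terminate on every element of $R$. The eigenfunctions
are therefore
\be
\psi_F=\psi_0\,U\,e^{-{\cal L}}F,\ \ \ H\psi_F=(E_0+m)\psi_F,\ \ \
F\in R_m .
\label{ef}
\ee
The same exponential formula is familiar from the CSM \cite{bf}. The
choice $F=(\sum_ix_i)^n$ gives the radial tower of Ref.~\cite{ghosh}. The
simplest state with $l_{\rm tot}\neq0$ is $\psi_0\sum_i\vec r_i$, of
energy $E_0+1$.

We next prove that no state is missing. Since $e^{-{\cal L}}$ is a
bijection of $R$, the functions (\ref{ef}) span $\psi_0UR$. Define
\bea
& &A(z)=\prod_i(z-x_i)=z^N+\sum_{k=1}^N\alpha_kz^{N-k},\nonumber\\
& &\vec W(z)=\sum_i\vec p_i\prod_{j\neq i}(z-x_j)
=\sum_{k=1}^N\vec w_k\,z^{N-k}.
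\label{aw}
\eea
The expansions of $A'/A$ and $\vec W/A$ in powers of $1/z$ show that the
$\alpha_k$ and the components of the $\vec w_k$ generate $R$. When the
$x_i$ are distinct,
\be
\vec p_i=\vec W(x_i)/A'(x_i).
\label{inv}
\ee
A bosonic wave function is determined by its restriction to the region
$0<r_1<\dots<r_N$. For fixed $l_{\rm tot}$, it is a function of the radii
with values in a finite dimensional space ${\cal V}$ of harmonics. Let
$F$ run over the elements of $R$ with this value of $l_{\rm tot}$. By
(\ref{inv}), the values of $UF$ span ${\cal V}$ at every point of the
region. Suppose that a square integrable $\Psi$ in this sector is
orthogonal to $\psi_0UR$, and put
\be
\varphi(r_1,\dots,r_N)=\psi_0\prod_ir_i^{D-1}
\int\prod_id\vec n_i\ \Psi^*\,UF .
\ee
Extend $\varphi$ to all real $r_i$ as an even and symmetric function.
Since $F$ may be multiplied by any symmetric polynomial in the $x_i$, all
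moments of $\varphi$ vanish. By the Schwarz inequality,
$\varphi\,e^{c\sum_i|r_i|}$ is integrable for every $c$. The Fourier
transform of $\varphi$ is thus an entire function with zero Taylor
coefficients, and $\varphi=0$ almost everywhere. Applying this to a
countable spanning set of $F$, we get $\Psi=0$. Hence $\psi_0UR$ is dense
in the bosonic Hilbert space.

The operator $H$ is symmetric on $\psi_0UR$. Indeed, apply Green's
formula after removing a layer of width $\epsilon$ along the boundary of
the region. The $C^\pm_{ij}$ are Hermitian matrices on ${\cal V}$. The
derivatives of $\psi_0$ cancel in the boundary terms, which are therefore
$O(\epsilon^{2\nu})$ at $r_i=r_{i+1}$ and $O(\epsilon^{D-1})$ at $r_1=0$.
A symmetric operator with a complete set of eigenfunctions is essentially
self-adjoint. Its closure has the spectrum $E_0+m$, with multiplicity
$\dim R_m$. By Green's formula again, the closure extends $H$ on test
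functions, so $H\geq E_0$ on these.

To identify the closure, let $\chi$ be a real cut-off function of the
radii, and let $\psi$ be an eigenfunction (\ref{ef}) of energy $E$. Then
\be
\langle\chi\psi-\psi,(H-E)(\chi\psi-\psi)\rangle
=\langle\chi\psi,(H-E)\chi\psi\rangle
=\frac12\int|\nabla\chi|^2|\psi|^2 .
\label{ims}
\ee
At a distance $s$ from a face of the region, $|\psi|^2$ times the volume
element is $O(s)\,ds$, because $2\nu\geq1$. Near each face we let $\chi$
rise smoothly from 0 to 1 on $\epsilon^2<s<\epsilon$, with
$|\chi'|=O(1/(s|\ln\epsilon|))$, and we also cut off at radii of order
$1/\epsilon$. Then (\ref{ims}) tends to zero with $\epsilon$. The test
functions are therefore dense in the form domain, and the closure is the
Friedrichs extension. Finally, multiplication by
$\prod_{i<j}{\rm sgn}(r_i-r_j)$ is a unitary map from bosons to fermions
which preserves test functions and commutes with $H$, $l_{\rm tot}$ and
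$O(D)$. This proves (a).

To count the states we need all relations among the generators
(\ref{aw}). Let $S$ be the polynomial ring in $N(D+1)$ independent
variables $\alpha_k$ and $w_k^a$, of degrees $2k$ and $2k-1$. Let
\be
\varrho(z)=\sum_{k=1}^N\varrho_k\,z^{N-k}
\ee
be the remainder of $\vec W(z)\cdot\vec W(z)$ on division by $A(z)$.
Giving $z$ degree two, we see that $\varrho_k\in S$ has degree $2N+2k-2$.
It is quadratic in the $\vec w$'s and invariant under $O(D)$. After the
substitution (\ref{aw}) we have
$\varrho(x_i)=A'(x_i)^2\,\vec p_i\cdot\vec p_i=0$ for all $i$. Since
${\cal A}$ is a free module over the polynomials in $x$, the $\varrho_k$
vanish in ${\cal A}$. We show that these are the only relations, that is,
\be
R\simeq S/(\varrho_1,\dots,\varrho_N).
\label{ci}
\ee
Related rings occur in the theory of arc spaces \cite{arc}, from which we
borrow the following dimension count.

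The common zeros of the $\varrho_k$ and the $\alpha_k$ are the vector
polynomials $\vec W$ of degree less than $N$ with
$\vec W\cdot\vec W\equiv0$ modulo $z^N$. Write a nonzero solution as
$\vec W=z^j(\vec V_0+\vec V_1z+\cdots)$ with $\vec V_0\neq0$. It has
$D(N-j)$ coefficients. If $2j\geq N$, this number is at most $N(D-1)$. If
$2j<N$, the conditions are $\vec V_0\cdot\vec V_0=0$ and one nontrivial
linear equation for each of $\vec V_1,\dots,\vec V_{N-2j-1}$. These
solutions have dimension
\be
D(N-j)-(N-2j)=N(D-1)-j(D-2)\leq N(D-1).
\ee
The $2N$ homogeneous polynomials $\varrho_k$ and $\alpha_k$ thus define a
set of codimension $2N$. By Macaulay's theorem, homogeneous polynomials
of positive degree whose number equals the codimension of their zero set
form a regular sequence, in any order \cite{bh}. It follows that
$S/(\varrho)$ is a free graded module over the polynomials in the
$\alpha_k$. It therefore embeds in the ring obtained by extending the
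coefficients to the rational functions of $x_1,\dots,x_N$. Over this
field, (\ref{inv}) is an invertible linear change of variables from the
$\vec w_k$ to the $\vec p_i$, and the $\varrho_k$ generate the same ideal
as the $\vec p_i\cdot\vec p_i$. The extended ring is thus ${\cal A}$ with
rational coefficients, and the embedding factors through the surjection
$S/(\varrho)\rightarrow R$. This surjection is therefore injective, which
proves (\ref{ci}).

The character of $S$ is the reciprocal of the denominator in (\ref{z}).
Dividing by the regular sequence $\varrho_k$ multiplies it by
$\prod_k(1-t^2y^{2N+2k-2})$. Since $U$ and ${\cal L}$ commute with
$l_{\rm tot}$ and $O(D)$, this proves (b). For $t=1$ and $O=1$, the
result is the partition function of $N$ oscillators in $D$ dimensions
with frequencies $1,3,\dots,2N-1$, multiplied by a Gaussian binomial
coefficient. The level $E_0+2$ has $D(D+1)/2+1$ states, while the second
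excited level of free bosons has $D(D+1)$. So $H$ is not a free system
with a shifted energy.

We turn to (c). Equation (\ref{gauge}) without the trap reads
$(H-\frac12\sum_ir_i^2)JUF=-2JU{\cal L}F$, so we need operators commuting
with ${\cal L}$. We use the repeated commutators which Berest introduced
for the CSM \cite{ber}. Give $R$ the scalar product of the wave functions
$\psi_0UF$, and call $e^{-{\cal L}}R_m$ the $m$th level. The levels up to
$m$ span the elements of degree at most $m$. Multiplication by $F\in R_d$
therefore raises the level by at most $d$.

The same is true of its adjoint $F^\dagger$. Indeed, $q[x^k]$ is
Hermitian. By (\ref{dict}), the adjoint of $\sum_ix_i^kp_i^a$ is
$\sum_ix_i^{k+1}\kappa_i^a$, which also has degree $2k+1$. This second
order operator commutes with the $q[f]$ and sends $\pi_u[f]$ to
$2\nu u^aq[x^{k+1}f]$. Its bilinear form $\Gamma$ on $\pi_u[f]$ and
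$\pi_v[h]$ is
\be
\sum_ix_i^{k+1}f(x_i)h(x_i)\left[v^a\,\vec u\cdot\vec p_i
+u^a\,\vec v\cdot\vec p_i-p_i^a\,\vec u\cdot\vec v\,\right]\in R .
\ee
Thus $F^\dagger$ maps $R_m$ into $R_{m+d}$. The levels are mutually
orthogonal, so $F$ lowers the level by at most $d$.

Now $e^{\cal L}Fe^{-{\cal L}}=\sum_j({\rm ad}\,{\cal L})^jF/j!$, where
$({\rm ad}\,{\cal L})F=[{\cal L},F]$, and the $j$th term changes the
degree by $d-2j$. All terms with $j>d$ must then vanish. Consequently
\be
I_F=\frac{1}{d!}({\rm ad}\,{\cal L})^dF
\label{int}
\ee
commutes with ${\cal L}$, and the Leibniz rule gives $I_{FG}=I_FI_G$. The
operator $I_F$ is the part of $F$ which lowers the level by $d$. Its
adjoint is the part of $F^\dagger$ which raises the level by $d$, namely
$e^{-{\cal L}}F^\dagger e^{\cal L}$, and this is nonzero if $F\neq0$.
Hence the $I_F$ span a commutative ring isomorphic to $R$, whose Krull
dimension is $ND$ by (\ref{ci}). The ring contains ${\cal L}=I_{q[x]}$.
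These operators are differential operators in the radii, with matrix
coefficients between sectors of fixed $l_{\rm tot}$. Identities between
them which hold on $R$ hold identically, because $UR$ spans ${\cal V}$ at
each point and the $\alpha_k$ are local coordinates. This proves (c). The
integrals which change $l_{\rm tot}$ are not Hermitian, so the
integrability is of the algebraic kind.

The solution also gives information on $H_G$ itself. Put
$\vec\sigma=\vec p_i+\vec p_j$ and $\vec\tau=\vec p_i-\vec p_j$, and let
$\hat s=\vec\tau\cdot\vec\nabla_\tau$. Using (\ref{ids}) and
$\vec p_i\cdot\vec p_j=\vec\sigma\cdot\vec\sigma/2$, we find
\be
C^-_{ij}=(\hat s+\nu)(\hat s+\nu-1)-(\vec\sigma\cdot\vec\nabla_\tau)^2
+(\vec\sigma\cdot\vec\sigma)\,\nabla_\tau^2 .
\ee
The last two terms lower the degree in $\vec\tau$. Every eigenvalue of
$C^-_{ij}$ is therefore of the form $(s+\nu)(s+\nu-1)$ with
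$s=0,1,\dots$. The same holds for
$C^+_{ij}=(-1)^{l_i}C^-_{ij}(-1)^{l_i}$. Thus $H\geq H_G$ at $g=\nu$, and
the $k$th eigenvalue counted by (\ref{z}) is an upper bound on the $k$th
eigenvalue of $H_G$, for every $k$.

The coupling in (\ref{h}) is tied to the dimension, since $\vec\kappa$
respects the null condition only for $2\nu=D-2$. An arbitrary coupling is
possible if the singular force acts only within each partial wave. Let
$\Pi_{ij}$ be the projector on $l_i=l_j$, and let $X_{ij}$ exchange the
radii $r_i$ and $r_j$ at fixed directions. For $D\geq2$ and $g>0$, the
second Hamiltonian is
\be
\tilde H=H_0+\sum_{i<j}\left\{\Pi_{ij}\,g(g-X_{ij})
\left[\frac{1}{(r_i-r_j)^2}+\frac{1}{(r_i+r_j)^2}\right]
+2g(1-\Pi_{ij})\right\}.
\label{h2}
\ee
It is rotationally invariant, and it agrees with $H_G$ for bosons in
$s$-waves. Every $l_i$ is now conserved. Each sector is a sum of
independent $B_N$ type exchange models \cite{yam,ex}, one for each
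occupied partial wave, so the solution follows the known one dimensional
method.

Fix harmonic polynomials $h_i$ of degrees $l_i$. Let a prime restrict a
sum or a product to the pairs $i<j$ with $l_i=l_j$. We remove the factor
\be
\tilde\psi_0={\prod}'\,|x_i-x_j|^g\ e^{-\sum_ix_i/2}\prod_ih_i(\vec r_i).
\ee
The three-body terms cancel within each partial wave. Each primed pair
adds $2g$ to the energy, and the last term in (\ref{h2}) adds $2g$ for
each of the other pairs. Hence $\tilde H$ acts on functions of $x$ as
$E_0+\sum_i(l_i+2x_i\partial_i)-2\tilde{\cal L}$, where
\bea
\tilde{\cal L}&=&\sum_i\left[x_i\partial_i^2+(l_i+D/2)\partial_i\right]
\nonumber\\
&&+\,g\,{\sum}'\frac{1}{x_i-x_j}\left[2(x_i\partial_i-x_j\partial_j)
-\frac{x_i+x_j}{x_i-x_j}(1-X_{ij})\right].
\eea
For a polynomial $f(x)$, the quotient $(1-X_{ij})f/(x_i-x_j)$ is a
polynomial, equal to $(\partial_i-\partial_j)f$ at $x_i=x_j$. The last
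bracket therefore vanishes there, and $\tilde{\cal L}$ preserves
polynomials. If $f$ is homogeneous of degree $n$ in the $x_i$, we obtain
\be
\tilde\psi=\tilde\psi_0\,e^{-\tilde{\cal L}}f,\ \ \
E=E_0+2n+\sum_il_i .
\label{ef2}
\ee
These functions are complete by the moment argument used above, now
applied to all positive $r_i$. The boundary terms in Green's formula at
$r_i=r_j$ are $O(\epsilon^{2g})$. So $\tilde H$ is essentially
self-adjoint on their span, and this fixes its boundary conditions.

The map from $f\prod_ih_i$ to $\tilde\psi$ commutes with rotations and
with permutations of the particles. At $g=0$ it produces the
eigenfunctions of $H_0$. For each statistics, the spectrum of $\tilde H$
is therefore that of $H_0$, with the same degeneracies, shifted by
$gN(N-1)$. The bosonic ground state is (\ref{gs}). The fermionic ground
states are obtained by taking $f\prod_ih_i$ to be an antisymmetric
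polynomial of least degree. Their energy is $E_F+gN(N-1)$, where $E_F$ is
the ground state energy of $N$ free fermions in the trap. They tend to
the free fermion ground states as $g\rightarrow0$, for all $N$ and $D$.

In summary, the Jastrow state of Ref.~\cite{ghosh} is the ground state of
two rotationally invariant models with pair interactions whose complete
spectra are now known. In the first, all pairs feel the inverse-square
force, and the degeneracies are given by the product (\ref{z}). The
second has a free coupling and reaches the ground states of both ideal
gases. The interactions of both models are nonlocal in the directions of
the particles. We have not found the complete spectrum of the local
Hamiltonian $H_G$, and Eq.~(\ref{ang}) shows that it is not equidistant
even for two particles. It remains to find an orthogonal basis within
each level of $H$, and to decide whether a completely solvable,
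rotationally invariant model can couple all pairs with an arbitrary
strength.

\end{document}
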